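\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainresult}{Main result}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ct}{\mathrm{C}}
\newcommand{\Cz}{\Ct_0}
\newcommand{\Cb}{\Ct_b}
\newcommand{\Cstar}{\mathrm{C}^*}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\grS}{\mathcal{S}}
\newcommand{\Toep}{\mathcal{T}_0}
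\newcommand{\Kom}{\mathfrak{K}}
\newcommand{\Asymp}{\mathfrak{A}}
\newcommand{\Bdd}{\mathfrak{C}}
\newcommand{\Simpl}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gt}{\mathbin{\widehat{\otimes}}}
\newcommand{\Mor}[3][]{\llbracket #2,#3\rrbracket_{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\title{Categories of fractions and $\EE$-theory for non-separable $\Cstar$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wulff extended equivariant $\EE$-theory, with its products and long exact sequences, to all $\Z_2$-graded $G$-$\Cstar$-algebras over an arbitrary discrete group $G$. We give a short proof of his theorem.

We call a $*$-homomorphism a weak equivalence if it induces isomorphisms on the classical $\EE$-theory groups with separable first entry, and we define $\EE$-theory classes as fractions $fw^{-1}$ whose denominator is a weak equivalence. Neither reparametrizations nor higher categories are needed. In a supplement we show that the resulting category is isomorphic to Wulff's.
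\end{abstract}

\tableofcontents

\section{Introduction}

The $\EE$-theory of Higson and Connes \cite{Hig90,CH90} is a bivariant $\mathrm K$-theory which has a composition product and turns every extension of separable $\Cstar$-algebras into long exact sequences. One would like to apply both tools to non-separable algebras such as Roe algebras. Guentner, Higson and Trout \cite{GHT00} define the product without separability, but they need separability for exactness.

Wulff \cite{Wul22} constructed a theory with both features for all graded $\Cstar$-algebras with an action of any discrete group, and he asked whether his construction of the product can be simplified. \emph{We show that his theorem follows from the separable theory by a calculus of fractions.}

\subsection{The difficulty and a way around it}

An extension $0\to J\to B\to A\to0$ yields long exact sequences as soon as the inclusion $\gamma$ of $J$ into the mapping cone of $B\to A$ is invertible. Classically, the inverse is built from a quasicentral approximate unit, which has to be a sequence. Wulff admits nets instead. This leads him to \emph{simpltotic morphisms}, which are parametrized by infinite dimensional simplices, and the hardest part of his work is to compose them associatively.

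We do not construct an inverse. An asymptotic morphism defined on a separable algebra $D$ takes values in a separable subalgebra of its target. Hence the classical theory already shows that $\EE(D,\gamma)$ is bijective for all separable $D$. We call homomorphisms with this property \emph{weak equivalences} and invert them formally. Homotopy pullbacks show that every morphism is then a single fraction $fw^{-1}$. Exactness, stability and periodicity hold because the relevant maps are weak equivalences. The groups with separable first entry do not change, because they already invert all denominators.

Two issues of size remain. The fractions must form a set, and maximal tensor products and crossed products must preserve weak equivalences. Both are settled by counting arguments (Lemmas \ref{lem:size} and \ref{lem:lift}).

\subsection{The main result and earlier work}

Let $\EE^\Asymp_G$ denote the usual graded $\EE$-theory of \cite{HG04}. It is recalled in Section \ref{sec:notation}, together with the remaining notation.

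\begin{mainresult}[{cf.\ \cite[Main result and Section 8]{Wul22}}]
For every discrete group $G$ there is a locally small additive category $\EE_G$ whose objects are all graded $G$-$\Cstar$-algebras. It receives a functor from the homotopy category which is the identity on objects, and it has the following properties.
\begin{enumerate}
\item The maximal tensor product, the restriction along any homomorphism $G'\to G$ and the full crossed product extend to functors $\EE_G\times\EE_{G'}\to\EE_{G\times G'}$, $\EE_G\to\EE_{G'}$ and $\EE_G\to\EE_1$, additive in each variable.
\item There is an additive functor $\EE_G^\Asymp\to\EE_G$ which is compatible with homomorphisms and with these operations. The map $\EE_G^\Asymp(A,B)\to\EE_G(A,B)$ is bijective if $G$ is countable and $A$ is separable.
\item Every extension $0\to J\to B\to A\to0$ induces six-term exact sequences in both variables, with boundary maps given by products with a class $\sigma\in\EE_G(\Sigma A,J)$.
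\item In $\EE_G$, every $B$ is naturally isomorphic to $B\gt\Kom(\cH)$ for each non-zero graded $G$-Hilbert space $\cH$, to $\Sigma^2B$, and to $B\gt\cC(V)$ for each finite dimensional Euclidean space $V$. Suspension is bijective on morphisms.
\item $\EE_G(\bigoplus_{i\in I}A_i,B)\cong\prod_{i\in I}\EE_G(A_i,B)$ for every index set $I$.
\end{enumerate}
\end{mainresult}

The proof occupies Sections \ref{sec:we}--\ref{sec:E}. It takes the separable theory as given and uses no result of \cite{Wul22}. Section \ref{sec:simpl} is a supplement. There we show that simpltotic morphisms define fractions, that $\sigma$ is represented by Wulff's cycle, and that $\EE_G$ is isomorphic to his category.

The other extensions of $\EE$-theory to non-separable algebras that we know of use stable $\infty$-categories, following the treatment of $\KK$-theory in \cite{LN18,BEL21}. Bunke \cite{Bun23} treats the trivial group, Bunke and D\"unzinger \cite{BD24} countable groups, and Datta \cite{Dat26} graded algebras and second countable groups. These authors enhance the separable theory to an $\infty$-category and then complete it. In \cite{Bun26} a universal theory is obtained in great generality by localizing presheaves of spectra, but it is not compared there with the classical groups. These approaches yield mapping spectra, which ours does not. In return, we need only ordinary categories, and uncountable groups cause no extra work. For an analytic approach to non-separable $\KK$-theory see \cite{Cho26}.

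Several of our ingredients are borrowed. Higson's first definition of $\EE$-theory was a category of fractions \cite{Hig90}. Localization of separable algebras at the classical equivalences appears in \cite{Uuy13,LN18,BD24}, and the homotopy pullback argument goes back to Brown \cite{Bro73}. Weak equivalences detected by separable algebras occur in \cite{JJ06}, and ones detected on a family of subgroups in \cite{MN06}. Gradings are treated as $\Z_2$-actions as in \cite{Haa99,Mey00,Dat26}. Our contribution is that the localization can be carried out directly on all algebras and gives the whole theorem.

\section{Notation and input from the separable theory}
\label{sec:notation}

An \emph{algebra}, or $G$-algebra, is a $\Z_2$-graded $G$-$\Cstar$-algebra. Homomorphisms preserve grading and action, $\simeq$ denotes homotopy, and $[A,B]$ is the set of homotopy classes. The letter $H$ always denotes a \emph{countable} group. For $H\subset G$, an $H$-subalgebra is a graded $H$-invariant sub-$\Cstar$-algebra.

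Hilbert spaces are non-zero, graded and carry a unitary action, and isometries are even and equivariant. We put $\Kom_G\coloneqq\Kom(\cH_G)$, where $\cH_G$ has even and odd part $\ell^2\otimes\ell^2G$. We write $\gt$ for the maximal graded tensor product, $f\gt C$ for $f\gt\id_C$, and $\Sigma A\coloneqq\Cz((0,1);A)$.

The mapping cone of $\theta\colon B\to A$ is
\[\Cone(\theta)\coloneqq\{(b,f)\in B\oplus\Cz([0,1);A)\mid f(0)=\theta(b)\}\,.\]
It sits in an extension $0\to\Sigma A\xrightarrow{\beta}\Cone(\theta)\xrightarrow{\alpha}B\to0$. If $\theta$ is surjective with kernel $J$, then $\gamma\colon J\to\Cone(\theta)$, $j\mapsto(j,0)$, is the inclusion of an ideal with contractible quotient.

A \emph{standard functor} $\Phi$ is a functor $-\gt C$, a restriction along a group homomorphism, or the full crossed product $\Cstar(G;-)$. Standard functors are exact and commute with $\Cz(Y;-)$ for intervals $Y$ (see \cite[Chapter 4]{GHT00} and \cite[Section 2]{HG04}). Hence they commute with mapping cones. There are isomorphisms
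\begin{equation}\label{eq:untwist}
\Phi(B\gt\Kom(\cH))\cong\Phi(B)\gt\Kom(\cH)\,,
\end{equation}
natural in $B$ and under isometries. For the crossed product, the isomorphism is $(b\gt k)u_g\mapsto bu_g\gt kU_g$, where $U$ is the action on $\cH$.

\paragraph{The asymptotic category \cite[Chapters 2 and 3]{GHT00}.}
Let $\Bdd B\coloneqq\Cb([1,\infty);B)$ and $\Asymp B\coloneqq\Bdd B/\Cz([1,\infty);B)$. The set $\Mor[n]{A}{B}$ consists of the homomorphisms $A\to\Asymp^nB$ modulo homotopies $A\to\Asymp^n\Ct([0,1];B)$. The limits $\Mor[\infty]{A}{B}$ along the inclusions of constant functions are the morphism sets of a category, with composition $\Asymp^n(\psi)\circ\varphi$. A standard functor extends to this category by means of the transformation $\Phi\Asymp\to\Asymp\Phi$ induced by $\Phi\Bdd\to\Bdd\Phi$, $f\mapsto(t\mapsto\Phi(\ev_t)f)$. If the group is countable and $A$ is separable, then $\Mor[1]{A}{B}=\Mor[\infty]{A}{B}$.

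\paragraph{Classical $\EE$-theory.}
Let $\grS$ be $\Cz(\R)$, graded by even and odd functions. It has a coassociative and cocommutative comultiplication $\Delta\colon\grS\to\grS\gt\grS$ with counit $\eta=\ev_0$ \cite[Section 1.3]{HG04}. We put
\begin{align*}
\EE^\Asymp_G(A,B)&\coloneqq\Mor[\infty]{\grS\gt A\gt\Kom_G}{B\gt\Kom_G}\,,\\
\UU_H(D,B)&\coloneqq\Mor[\infty]{\Sigma D\gt\Kom_H}{\Sigma B\gt\Kom_H}\,.
\end{align*}
The first is the graded theory of \cite{HG04}, with composition $\psi\circ(\grS\gt\varphi)\circ(\Delta\gt\id)$. The second is the ungraded theory of \cite{GHT00} for the group $H\times\Z_2$. Indeed, if $\epsilon$ is the grading operator of $\cH$, then $b\gt k\mapsto b\otimes\epsilon^{\deg b}k$ identifies $B\gt\Kom(\cH)$ with the ungraded tensor product.

We use the following facts, in which \emph{all algebras and Hilbert spaces are separable}.
\begin{itemize}
\item[(E1)] Every extension induces a natural six-term exact sequence of the abelian groups $\UU_H(D,-)$ and $\UU_H(D,\Sigma-)$ \cite[Chapter 6]{GHT00}.
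\item[(E2)] For every isometry $V\colon\cH\to\cH'$, the functor $\UU_H(D,-)$ inverts the homomorphism $B\gt\Ad_V\colon B\gt\Kom(\cH)\to B\gt\Kom(\cH')$ \cite[Chapter 6]{GHT00}.
\item[(E3)] The map $\EE^\Asymp_H(D,B)\to\EE^\Asymp_H(D\gt C,B\gt C)$ is bijective for $C=\Sigma\C$ and for $C=\Kom_H$ \cite[Theorem 2.7 and Section 2.7]{HG04}. In particular, $\EE_H^\Asymp(D,-)\cong\UU_H(\grS\gt D,-)$.
\item[(E4)] The Bott homomorphism $\grS\to\cC(V)\coloneqq\Cz(V;\C\ell(V))$ is invertible in $\EE_1^\Asymp(\C,\cC(V))$ for every finite dimensional Euclidean space $V$ \cite[Theorem 2.6]{HG04}.
\end{itemize}

Now let $D$ be separable and $B$ arbitrary. A continuous function on $[1,\infty)$ has separable range. So every homomorphism $D\to\Asymp B$ takes values in $\Asymp B_0$ for some separable $H$-subalgebra $B_0\subset B$, and the same holds for homotopies. Hence
\begin{equation}\label{eq:cont}
\UU_H(D,B)=\varinjlim_{B_0}\UU_H(D,B_0)\,,\qquad\EE^\Asymp_H(D,B)=\varinjlim_{B_0}\EE^\Asymp_H(D,B_0)\,.
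\end{equation}
It follows that \emph{in} (E1)--(E3) \emph{only $D$ has to be separable}. For (E1), take the limit over the extensions $0\to J\cap B_0\to B_0\to B_0/(J\cap B_0)\to0$. For (E2), exhaust $\cH$ and its complement in $\cH'$ by separable invariant subspaces.

\section{Weak equivalences}
\label{sec:we}

\begin{defn}
A \emph{test functor} is a functor on $G$-algebras of the form $\UU_H(D,\Sigma^n-)$, where $H\subset G$ is countable, $D$ is a separable $H$-algebra and $n\geq0$. A homomorphism is a \emph{weak equivalence} if all test functors invert it. An algebra is \emph{acyclic} if all test functors vanish on it.
\end{defn}

Weak equivalences include the homotopy equivalences, are preserved by homotopy and by $\Sigma$, and have the two-out-of-three property. We call a homomorphism $f\colon D\to B$ of $H$-algebras with separable domain \emph{null} if $\Sigma f\gt\Kom_H$ is zero in $\UU_H(D,B)$.

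\begin{lem}\label{lem:local}
For an algebra $N$ the following are equivalent.
\begin{enumerate}
\item $N$ is acyclic.
\item For all $H\subset G$, every homomorphism from a separable $H$-algebra to $N$ is null.
\item For all $H\subset G$, every separable $H$-subalgebra $N_0\subset N$ lies in a separable $H$-subalgebra $N_1\subset N$ such that the inclusion $N_0\to N_1$ is null.
\end{enumerate}
\end{lem}
\begin{proof}
The implication $1\Rightarrow2$ is trivial, and $2\Rightarrow3$ follows from \eqref{eq:cont}. So does $3\Rightarrow1$, because null maps and their suspensions induce zero on $\UU_H(D,-)$.
\end{proof}

Let $0\to\Kom(\ell^2)\to\Toep\to\Sigma\C\to0$ be the reduced Toeplitz extension, with trivial grading and action.

\begin{lem}\label{lem:examples}\mbox{}
\begin{enumerate}
\item A surjection is a weak equivalence if and only if its kernel is acyclic. The inclusion of an ideal with acyclic quotient, for example $\gamma$, is a weak equivalence.
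\item A homomorphism $w\colon B\to A$ is a weak equivalence if and only if $\Cone(w)$ is acyclic.
\item $B\gt\Ad_V$ is a weak equivalence for every isometry $V$.
\item $\Toep\gt B$ is acyclic.
\end{enumerate}
\end{lem}
\begin{proof}
Parts 1 and 3 follow from (E1) and (E2). For part 2, factor $w$ through its mapping cylinder as a homotopy equivalence followed by a surjection with kernel $\Cone(w)$. Part 4 is Cuntz's theorem \cite[Section 4]{Cun84} that every homotopy invariant, half exact and stable functor on $\Cstar$-algebras vanishes on $\Toep$, applied to $F(-\gt B)$ for each test functor $F$.
\end{proof}

\section{The category of fractions}
\label{sec:fractions}

\begin{lem}[{cf.\ \cite{Bro73}}]\label{lem:ore}
Let $w\colon B\to C$ be a weak equivalence.
\begin{enumerate}
\item For every $f\colon A\to C$ there are a surjective weak equivalence $v\colon P\to A$ and a homomorphism $g\colon P\to B$ with $fv\simeq wg$.
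\item If $f_0,f_1\colon A\to B$ satisfy $wf_0\simeq wf_1$, then $f_0v\simeq f_1v$ for some weak equivalence $v$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $g$ and $v$ be the two outer projections of
\[P(w,f)\coloneqq\{(b,h,a)\in B\oplus\Ct([0,1];C)\oplus A\mid h(0)=w(b),\ h(1)=f(a)\}\,.\]
Then $fv\simeq wg$, and $v$ is surjective with kernel $\Cone(w)$. This proves part 1.

In part 2, the homotopy defines a homomorphism $k\colon A\to P(w,w)$ with outer components $f_0,f_1$. The diagonal $d\colon B\to P(w,w)$ is a section of a weak equivalence, so it is one itself. Part 1 gives a weak equivalence $v$ and a homomorphism $g$ with $kv\simeq dg$. Hence $f_0v\simeq g\simeq f_1v$.
\end{proof}

The next lemma is a closing-off argument of the kind used for separably inheritable properties \cite[II.8.5]{Bla06}.

\begin{lem}\label{lem:size}
Let $\kappa\coloneqq(|A|+|G|+2)^{\aleph_0}$. Every surjective weak equivalence $w\colon P\to A$ restricts to a weak equivalence on a $G$-subalgebra of cardinality at most $\kappa$.
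\end{lem}
\begin{proof}
Let $N\coloneqq\ker w$. For each pair $(H,N_0)$ as in Lemma \ref{lem:local}.3 fix an $N_1$. Since $\kappa^{\aleph_0}=\kappa$, a subset of $P$ of size at most $\kappa$ generates a $G$-subalgebra of size at most $\kappa$, and there are at most $\kappa$ pairs $(H,N_0)$ with $N_0$ inside that subalgebra. So we can choose an increasing chain $(P_\xi)_{\xi<\omega_1}$ of $G$-subalgebras of size at most $\kappa$ such that $w(P_0)=A$ and such that $N_0\subset P_\xi$ implies $N_1\subset P_{\xi+1}$.

Every separable subset of the union $P'$ lies in some $P_\xi$. Hence $P'$ is closed, and the kernel $N\cap P'$ of the surjection $P'\to A$ is acyclic by Lemma \ref{lem:local}.
\end{proof}

\begin{defn}
Let $\LL_G$ be the localization of the homotopy category of $G$-algebras at the weak equivalences.
\end{defn}

Lemma \ref{lem:ore} says that the weak equivalences admit a calculus of right fractions. By Gabriel and Zisman \cite[Section I.2]{GZ67}, the morphisms of $\LL_G$ are therefore given by the filtered colimit
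\begin{equation}\label{eq:colim}
\LL_G(A,B)=\varinjlim_{w\colon P\to A}[P,B]
\end{equation}
over all weak equivalences with target $A$. Explicitly:
\begin{itemize}
\item Every morphism is a fraction $fw^{-1}$. By Lemma \ref{lem:ore}.1, applied to $w$ and $\id_A$, the denominator can be taken to be surjective.
\item A homomorphism $f$ equals the zero homomorphism in $\LL_G$ if and only if $fv\simeq0$ for some weak equivalence $v$.
\end{itemize}
By Lemma \ref{lem:size} the colimit \eqref{eq:colim} is a set. By the universal property of a localization, functors in one or several variables which preserve homotopies and weak equivalences in each variable descend to $\LL_G$. So do natural transformations between them.

\begin{prop}\label{prop:additive}
The category $\LL_G$ is additive, with biproduct $\oplus$. There is a natural isomorphism $\Sigma^2\cong\id$ on $\LL_G$, so $\Sigma$ is an equivalence.
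\end{prop}
\begin{proof}
Let $\pi\colon\Toep\gt B\to\Sigma B$ be the quotient map. By Lemma \ref{lem:examples}, the natural maps
\[B\longrightarrow\Kom(\ell^2)\gt B\xrightarrow{\ \gamma\ }\Cone(\pi)\xleftarrow{\ \beta\ }\Sigma^2B\]
are weak equivalences, where the first one is a corner embedding. Thus $\Sigma^2\cong\id$.

Filtered colimits commute with finite products, so finite direct sums remain products in $\LL_G$. Concatenation of loops makes $\Sigma^2B$ an abelian group object in the homotopy category, hence in $\LL_G$, naturally in $B$. Therefore every object of $\LL_G$ is an abelian group object, in such a way that every morphism is additive. This means that $\LL_G$ is an additive category.
\end{proof}

\section{Functors on the category of fractions}
\label{sec:functors}

Maximal tensor products and full crossed products do not preserve inclusions. The following well-known lemma makes up for this.

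\begin{lem}\label{lem:lift}
Let $(B_i)$ be an inductive system of $H$-algebras in which every countable set of indices has an upper bound. Then every homomorphism from a separable $H$-algebra $D$ to $\varinjlim B_i$ factors through some $B_i$.
\end{lem}
\begin{proof}
The image of each $B_i$ is closed, so every countable subset of the limit comes from a single $B_i$. The norm of $b\in B_i$ in the limit is the infimum of its norms in the later $B_j$, and by hypothesis the infimum is attained. Choose a countable dense graded $H$-invariant $*$-subalgebra of $D$ over $\Q+i\Q$, and lift the images of its elements to some $B_i$. Only countably many conditions are needed for the lift to be a contractive, graded, equivariant $*$-homomorphism. They all hold in a later $B_j$, and there the lift extends to $D$.
\end{proof}

\begin{prop}\label{prop:functors}
Standard functors and arbitrary direct sums preserve weak equivalences.
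\end{prop}
\begin{proof}
They commute with mapping cones, so it suffices to show that they preserve acyclic algebras.

We first note that a standard functor $\Phi$ from separable $H$-algebras to separable $H'$-algebras, $H'$ countable, preserves null maps. If $f$ is null, then $\Phi(\Sigma f\gt\Kom_H)$ is zero in the asymptotic category. By \eqref{eq:untwist} so is $\Sigma\Phi(f)\gt\Kom(\cH_H)$. Tensoring with $\Kom_{H'}$ and using Fell's absorption $\cH_H\gt\cH_{H'}\cong\cH_{H'}$, we see that $\Phi(f)$ is null.

Now let $N$ be acyclic. Its restriction along $\rho\colon G'\to G$ satisfies Lemma \ref{lem:local}.3: for a countable $H'\subset G'$, apply the previous paragraph to $H'\to\rho(H')$. For the other two functors, the universal properties give
\[N\gt C=\varinjlim_{(N_0,C_0)}N_0\gt C_0\,,\qquad\Cstar(G;N)=\varinjlim_{(H,N_0)}\Cstar(H;N_0)\,.\]
Here $N_0\subset N$ and $C_0\subset C$ are separable $H$-subalgebras, and $H\subset G$ is fixed in the first limit. By Lemma \ref{lem:lift}, a homomorphism from a separable algebra to either limit factors through one of the terms. It therefore factors through $N_0\gt C_0\to N_1\gt C_0$ or through $\Cstar(H;N_0)\to\Cstar(H;N_1)$, with $N_1$ as in Lemma \ref{lem:local}.3. These maps are null, so Lemma \ref{lem:local}.2 holds.

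Finally, let all $N_i$ be acyclic. A homomorphism from a separable $H$-algebra to $\bigoplus N_i$ factors through a countable direct sum of separable $H$-subalgebras $N_{i,0}\subset N_i$. The inclusions $N_{i,0}\to N_i$ are null. Their asymptotic null-homotopies have mutually orthogonal ranges and add up to one for $\bigoplus N_{i,0}\to\bigoplus N_i$.
\end{proof}

Thus restriction, the full crossed product and $\gt$ descend to the categories $\LL_G$. They preserve finite direct sums, so they are additive in each variable. Restricting along the two projections of $G\times G'$ before tensoring gives $\gt\colon\LL_G\times\LL_{G'}\to\LL_{G\times G'}$.

By Lemma \ref{lem:examples}.3, the inclusions $\C\to\Kom(\C\oplus\cH)\leftarrow\Kom(\cH)$ define an isomorphism $k_\cH\in\LL_G(\C,\Kom(\cH))$. Hence we have natural isomorphisms
\begin{equation}\label{eq:stable}
B\gt k_\cH\colon B\xrightarrow{\ \cong\ }B\gt\Kom(\cH)\qquad\text{in }\LL_G\,.
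\end{equation}
They are compatible with \eqref{eq:untwist}, because the latter is natural under isometries. For an isometry $V\colon\cH\to\cH'$ we have $\Ad_V\circ k_\cH=k_{\cH'}$, as one sees using $1\oplus V$. Embedding everything into $\Kom((\C\oplus\cH)\gt(\C\oplus\cH'))$ shows that $k_\cH\gt k_{\cH'}=k_{\cH\gt\cH'}$.

\section{Extensions and direct sums}
\label{sec:extensions}

Fix an extension $0\to J\xrightarrow{\iota}B\xrightarrow{\pi}A\to0$. For a weak equivalence $v\colon J'\to J$, the homomorphism
\[q_v\colon\Cone(\iota v)\to\Sigma A\,,\quad(j,b)\mapsto\pi\circ b\]
is surjective with kernel $\Cone(v)$. So it is a weak equivalence, and it satisfies $q_v\beta=\Sigma\pi$.

\begin{prop}\label{prop:half}
For every algebra $D$, the functors $\LL_G(D,-)$ and $\LL_G(-,D)$ are half exact.
\end{prop}
\begin{proof}
Let $x=fw^{-1}\in\LL_G(D,B)$ satisfy $\pi x=0$. After expanding the fraction we may assume $\pi f\simeq0$. A null-homotopy is a homomorphism $g$ into $\Cone(\pi)$ with $\alpha g=f$. Since $\alpha\gamma=\iota$, we get $x=\iota\circ\gamma^{-1}gw^{-1}$.

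Let $x=fw^{-1}\in\LL_G(B,D)$ satisfy $x\iota=0$, with $w$ surjective. Replacing $\pi$ by $\pi w$ and $J$ by $w^{-1}(J)$, we may assume $x=f$. Then there are a weak equivalence $v\colon J'\to J$ and a homotopy $h\colon J'\to\Ct([0,1];D)$ from $0$ to $f\iota v$. Define $g\colon\Cone(\iota v)\to\Sigma D$ by sending $(j,b)$ to the concatenation of the paths $h(j)$ and $f\circ b$. Then $g\beta\simeq\Sigma f$, and so $\Sigma f=gq_v^{-1}\circ\Sigma\pi$. As $\Sigma$ is fully faithful, $f$ factors through $\pi$ in $\LL_G$.
\end{proof}

Let $\bar\beta\colon\Sigma A\to\Cone(\pi)$ be $\beta$ preceded by the reversal of $(0,1)$. We define
\[\sigma\coloneqq\gamma^{-1}\bar\beta\in\LL_G(\Sigma A,J)\,.\]

\begin{lem}\label{lem:puppe}
Any two consecutive arrows in
\[\dots\xrightarrow{\Sigma\sigma}\Sigma J\to\Sigma B\to\Sigma A\xrightarrow{\ \sigma\ }J\to B\to A\]
are isomorphic in $\LL_G$ to the two arrows of an extension.
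\end{lem}
\begin{proof}
It suffices to treat the middle terms $J$ and $\Sigma A$. At $J$, use $\gamma$ and the extension $\Sigma A\xrightarrow{\bar\beta}\Cone(\pi)\to B$. At $\Sigma A$, use $q_{\id}$ and the extension $\Sigma B\to\Cone(\iota)\xrightarrow{\alpha}J$. Here $\sigma q_{\id}=\alpha$, because
\[(j,b)\mapsto\big(b(s),\ \tau\mapsto\pi(b(s-s\tau))\big)\in\Cone(\pi)\,,\qquad s\in[0,1]\,,\]
is a homotopy from $\gamma\alpha$ to $\bar\beta q_{\id}$.
\end{proof}

\begin{prop}\label{prop:sums}
The direct sum $A=\bigoplus_{i\in I}A_i$ is a coproduct in $\LL_G$.
\end{prop}
\begin{proof}
We may assume $I\neq\emptyset$. Let $K\coloneqq\Kom(\ell^2I)$, with trivial grading and action. The corner embeddings $e_i\colon B\to B\gt K$, $b\mapsto b\gt e_{ii}$, are mutually homotopic weak equivalences, so they define a single isomorphism $e$ in $\LL_G$. A family of homomorphisms $f_i\colon P_i\to B$ defines a homomorphism $\diag(f_i)\colon\bigoplus P_i\to B\gt K$ which equals $e_if_i$ on $P_i$. This construction respects homotopies.

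Given fractions $f_iw_i^{-1}\in\LL_G(A_i,B)$, the sum $\bigoplus w_i$ is a weak equivalence by Proposition \ref{prop:functors}. The morphism $e^{-1}\circ\diag(f_i)\circ(\bigoplus w_i)^{-1}$ restricts to $f_iw_i^{-1}$ on $A_i$.

Conversely, suppose that $fw^{-1}\in\LL_G(A,B)$ vanishes on every $A_i$, where $w\colon P\to A$ is surjective. Put $P_i\coloneqq w^{-1}(A_i)$. The surjection $w_i\colon P_i\to A_i$ has the same kernel as $w$, so it is a weak equivalence. Since $f|_{P_i}=0$ in $\LL_G$, there are weak equivalences $v_i\colon Q_i\to P_i$ with $fv_i\simeq0$. Consider $d\coloneqq\diag(v_i)\colon\bigoplus Q_i\to P\gt K$. Then
\[(w\gt K)\circ d=\bigoplus_i(e_iw_iv_i\colon Q_i\to A_i\gt K)\]
is a weak equivalence, and hence so is $d$. But $(f\gt K)\circ d=\diag(fv_i)\simeq0$. Therefore $f\gt K=0$, and so $f=0$ in $\LL_G$.
\end{proof}

\section{$\EE$-theory}
\label{sec:E}

\subsection{Definition and algebraic structure}

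The category $\LL_G$ treats the grading as an action of $\Z_2$. The graded theory is not itself a localization of the category of graded algebras \cite{Dat26}. We obtain it by inserting $\grS$, as in \cite{HG04}.

\begin{defn}
We put
\[\EE_G(A,B)\coloneqq\LL_G(\grS\gt A,B)\,.\]
The composition product of $x\in\EE_G(A,B)$ and $y\in\EE_G(B,C)$ is $y\circ(\grS\gt x)\circ(\Delta\gt A)$.
\end{defn}

The product is associative with identities $\eta\gt A$, because $\grS$ is a coalgebra. It is biadditive because $\grS\gt-$ is additive, and finite direct sums are products. So $\EE_G$ is an additive category. The assignment $z\mapsto z\circ(\eta\gt A)$ is a functor $\LL_G\to\EE_G$. The products with the image of $z$ are $x\mapsto z\circ x$ and $y\mapsto y\circ(\grS\gt z)$.

Restriction and the full crossed product commute with $\grS\gt-$, $\Delta$ and $\eta$, so they pass to $\EE_G$. The tensor product of $x\in\EE_G(A,B)$ and $y\in\EE_{G'}(C,D)$ is
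\[\grS\gt A\gt C\xrightarrow{\Delta\gt\id}\grS\gt\grS\gt A\gt C\cong(\grS\gt A)\gt(\grS\gt C)\xrightarrow{x\gt y}B\gt D\,.\]
It is functorial because $\Delta$ is coassociative and cocommutative. This proves part 1 of the main result.

\subsection{Comparison with the asymptotic picture}

\begin{lem}\label{lem:R}
There is a functor $R$ from the asymptotic category to $\LL_G$ which fixes objects and homomorphisms and commutes with the standard functors. For every $\varphi\colon A\to\Asymp B$ there are a weak equivalence $p$ and a homomorphism $f$ with $\varphi\circ p=f$ in the asymptotic category, and hence $R(\varphi)=fp^{-1}$.
\end{lem}
\begin{proof}
The quotient map $q\colon\Bdd B\to\Asymp B$ has contractible kernel. So we can define $r_B\coloneqq\ev_1\circ q^{-1}\in\LL_G(\Asymp B,B)$. This morphism is natural under homomorphisms and left inverse to the inclusion of the constants. For $\varphi\colon A\to\Asymp^nB$ put
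\[R(\varphi)\coloneqq r_B\circ r_{\Asymp B}\circ\dots\circ r_{\Asymp^{n-1}B}\circ\varphi\,.\]
Naturality of $r$ gives $R(\Asymp^n(\psi)\circ\varphi)=R(\psi)\circ R(\varphi)$ for every $\psi\colon B\to\Asymp^mC$. Taking for $\psi$ the two evaluations $\Ct([0,1];C)\to C$, or the inclusion of the constants, we see that $R$ is well defined on $\Mor[\infty]{A}{C}$. The same formula shows that $R$ is a functor. The transformations $\Phi\Bdd\to\Bdd\Phi$ and $\Phi\Asymp\to\Asymp\Phi$ respect $q$ and $\ev_1$, so $R$ commutes with $\Phi$.

Given $\varphi\colon A\to\Asymp B$, let $P\coloneqq\{(a,g)\in A\oplus\Bdd B\mid\varphi(a)=q(g)\}$. The projection $p\colon P\to A$ is surjective with contractible kernel. Put $f(a,g)\coloneqq g(1)$. Then $(a,g)\mapsto g(1+s(t-1))$, with $s\in[0,1]$ and $t\geq1$, is an asymptotic homotopy from $f$ to $\varphi\circ p$.
\end{proof}

Together with \eqref{eq:stable}, the functor $R$ gives maps
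\begin{equation}\label{eq:compare}
\EE_G^\Asymp(A,B)\xrightarrow{\ R\ }\LL_G(\grS\gt A\gt\Kom_G,B\gt\Kom_G)\cong\EE_G(A,B)\,.
\end{equation}
They form a functor, since composition is given by the same formula on both sides. The functor is additive, because the sum in $\EE^\Asymp_G$ is induced by $B\oplus B\to M_2(B)\leftarrow B$, which is the codiagonal in $\LL_G$. Tensor product, restriction and descent in $\EE^\Asymp$ are built from $\Delta$, the standard functors, \eqref{eq:untwist} and conjugation by isometries. So \eqref{eq:compare} respects them, by Lemma \ref{lem:R} and the identities following \eqref{eq:stable}. The next theorem completes part 2 of the main result.

\begin{thm}\label{thm:compare}
If $G$ is countable and $A$ is separable, then \eqref{eq:compare} is bijective for every $B$.
\end{thm}
\begin{proof}
Write $K\coloneqq\Kom_G$. By (E3), the functor $\EE_G^\Asymp(A,-)$ inverts weak equivalences. If $w\colon P\to\grS\gt A$ is one, then the identity of $\grS\gt A\gt K$, regarded as an element of $\EE_G^\Asymp(A,\grS\gt A)$, has a preimage under $w_*$. In other words,
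\begin{equation}\label{eq:section}
w\gt K\text{ has a right inverse $u$ in the asymptotic category.}
\end{equation}
A fraction $fw^{-1}\in\EE_G(A,B)$ is then the image of $(f\gt K)\circ u$. This proves surjectivity.

Now let $\varphi\colon\grS\gt A\gt K\to\Asymp(B\gt K)$ satisfy $R(\varphi)=0$. Write $\varphi\circ p=f$ as in Lemma \ref{lem:R}. Then $f=0$ in $\LL_G$, so $fv\simeq0$ for some weak equivalence $v$. With $w\coloneqq pv$ we get $(\varphi\gt K)\circ(w\gt K)=0$ in the asymptotic category. By \eqref{eq:section} for $A\gt K$ in place of $A$, it follows that $\varphi\gt K=0$. Hence $\varphi=0$ by (E3).
\end{proof}

\subsection{Properties}

We now read off parts 3--5 of the main result.

By Proposition \ref{prop:half} and the exactness of $\grS\gt-$, both $\EE_G(D,-)$ and $\EE_G(-,D)$ are half exact functors on $\LL_G$. Lemma \ref{lem:puppe} therefore gives exact sequences
\begin{gather*}
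\dots\to\EE_G(D,\Sigma B)\to\EE_G(D,\Sigma A)\xrightarrow{\sigma\circ-}\EE_G(D,J)\to\EE_G(D,B)\to\EE_G(D,A)\,,\\
\EE_G(A,D)\to\EE_G(B,D)\to\EE_G(J,D)\xrightarrow{-\circ\sigma}\EE_G(\Sigma A,D)\to\EE_G(\Sigma B,D)\to\dots
\end{gather*}
The natural isomorphism $\Sigma^2\cong\id$ closes them up to six-term sequences. This is part 3.

The isomorphisms $B\cong B\gt\Kom(\cH)$ and $B\cong\Sigma^2B$ hold already in $\LL_G$. By (E4) and \eqref{eq:compare}, the Bott homomorphism is an isomorphism $\C\cong\cC(V)$ in $\EE_1$. Restricting it along $G\to1$ and tensoring with $B$ gives $B\cong B\gt\cC(V)$. Suspension is bijective, since $\Sigma$ is an equivalence of $\LL_G$ which commutes with $\grS\gt-$. This is part 4.

Part 5 is Proposition \ref{prop:sums} applied to $\grS\gt\bigoplus A_i=\bigoplus(\grS\gt A_i)$. The proof of the main result is complete.\qed

\section{Simpltotic morphisms as fractions}
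\label{sec:simpl}

This section is not needed for the main result. Its purpose is to identify our theory with Wulff's, whose definitions we recall.

For a directed set $\fm$, let $X$ be the full simplex with vertex set $\fm$, in the CW topology, and let $X_m$ be the face spanned by the vertices $\geq m$. Put
\[I^\fm B\coloneqq\{g\in\Cb(X;B)\mid\textstyle\lim_m\|g|_{X_m}\|=0\}\,,\qquad\Simpl^\fm B\coloneqq\Cb(X;B)/I^\fm B\,.\]
The set $\Mor{A}{B}$ consists of the homomorphisms $A\to\Simpl^\fm B$, for all $\fm$, modulo homotopies $A\to\Simpl^\fm\Ct([0,1];B)$ and pullback along cofinal maps. Wulff's groups are
\[\EE_G^\Simpl(A,B)\coloneqq\varinjlim_{\cH}\Mor{\grS\gt A\gt\Kom(\ell^2G)}{B\gt\Kom(\cH\gt\ell^2G)}\,.\]
We call $B$ \emph{stable} if $B\cong B'\gt\Kom(\ell^2)$, with trivial grading and action on $\ell^2$.

\begin{lem}\label{lem:ideal}
If $B$ is stable, then $I^\fm B$ is acyclic.
\end{lem}
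\begin{proof}
For a test functor $F$, consider the functor $C\mapsto F(I^\fm(C\gt B))$ on $\Cstar$-algebras with trivial grading and action. It is split exact. It is also stable: under $\Kom(\ell^2)\gt B\cong B$, the corner embedding becomes conjugation by an even invariant isometry in the multiplier algebra of $I^\fm(C\gt B)$, and this induces the identity by a rotation in $2\times2$ matrices. Every split exact and stable functor is homotopy invariant \cite[Theorem 3.2.2]{Hig88}. Hence $N\coloneqq I^\fm\Cz([0,\infty);B)$ is acyclic.

By Lemma \ref{lem:local} it remains to factor the inclusion of a separable $H$-subalgebra $D\subset I^\fm B$ through $N$. Choose $m_1\leq m_2\leq\dots$ such that $\|g|_{X_{m_k}}\|\to0$ for all $g\in D$. Let $\rho_0\coloneqq\id_X$, and let $\rho_k\colon X\to X_{m_k}$ be the affine retraction which sends all other vertices to $m_k$. Define $\rho_s$ for $s\in[0,\infty)$ by linear interpolation. Then $\rho_s$ preserves every $X_{m_k}$, and it maps $X$ into $X_{m_k}$ for $s\geq k$. So $g\mapsto(x\mapsto(s\mapsto g(\rho_sx)))$ maps $D$ into $N$, and evaluation at $s=0$ recovers $g$.
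\end{proof}

For stable $B$, the quotient map $q\colon\Cb(X;B)\to\Simpl^\fm B$ is thus a weak equivalence. For $\varphi\colon A\to\Simpl^\fm B$ we put $R(\varphi)\coloneqq\ev_x\circ q^{-1}\circ\varphi$. This is natural in $A$ and $B$, and it is independent of $x\in X$ because $X$ is path connected. So it defines $R\colon\Mor{A}{B}\to\LL_G(A,B)$. The pullback construction of Lemma \ref{lem:R}, with the affine contraction of $X$ to $x$ as homotopy, gives a weak equivalence $p$ and a homomorphism $f$ with
\begin{equation}\label{eq:roof}
\varphi\circ p=f\ \text{ as simpltotic classes},\qquad R(\varphi)=fp^{-1}\,.
\end{equation}
For general $B$ we define $R$ by first composing with the weak equivalence $B\to B\gt\Kom(\ell^2)$.

\begin{example}[{cf.\ \cite[Section 7]{Wul22}}]
Consider an extension $0\to J\to B\xrightarrow{\pi}A\to0$. Let $(u_m)_{m\in\fm}$ be an even, asymptotically invariant, quasicentral approximate unit of $J$, extended affinely to $X$. Wulff's boundary cycle $\sigma_u\colon\Sigma A\to\Simpl^\fm J$ sends $f\otimes\pi(b)$ to $x\mapsto f(u_x)b$. The elements $f(s+(1-s)u_x)$ are asymptotically central and invariant and asymptotically annihilate $J$, uniformly in $s\in[0,1]$. Hence
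\[f\otimes\pi(b)\mapsto\big(f(s+(1-s)u_x)\,b,\ \tau\mapsto f(s-s\tau)\,\pi(b)\big)\in\Cone(\pi)\]
is a simpltotic homotopy from $\gamma\sigma_u$ to $\bar\beta$. Therefore $R(\sigma_u)=\sigma$.
\end{example}

\begin{lem}\label{lem:contract}
If $N$ is acyclic, then the identity of $M\coloneqq\Sigma N\gt\Kom_G$ is zero in $\Mor{M}{M}$.
\end{lem}
\begin{proof}
An \emph{expression} is one of the maps $\omega\colon M^3\to M$ sending $a=(a_1,a_2,a_3)$ to
\[a_1a_2-a_3\,,\quad a_1+\lambda a_2-a_3\,,\quad a_1^*-a_3\,,\quad ga_1-a_3\qquad(\lambda\in\C,\ g\in G\times\Z_2)\,.\]
A \emph{relation} is a pair $(\omega,a)$ with $\omega(a)=0$.

\emph{Step 1.} Let finitely many expressions $\omega$, a compact set $L\subset M$ and $\varepsilon>0$ be given. We claim that there is a continuous map $h\colon[0,1]\times M\to M$ with $h_0=\id$, $h_1=0$, $\|h_s(b)\|\leq\|b\|$ for all $b\in M$, and
\[\|\omega(h_s(a))\|\leq\|\omega(a)\|+\varepsilon\qquad\text{for the given $\omega$ and all }a\in L^3,\ s\in[0,1]\,.\]
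Choose $H\subset G$ containing the group elements involved and a separable $H$-subalgebra $N_0\subset N$ such that $L\subset M_0\coloneqq\Sigma N_0\gt\Kom_H\subset M$. Since $N_0\to N$ is null, there is an $H$-equivariant homotopy $M_0\to\Asymp\Ct([0,1];M)$ from the inclusion to zero. By the theorems of Bartle--Graves and Dugundji, it has a continuous lift which extends to a continuous map $M\to\Bdd\Ct([0,1];M)$, say $b\mapsto h^t_s(b)$. Add $(1-s)(b-h_0^t(b))-sh^t_1(b)$, and then retract radially onto the ball of radius $\|b\|$. The result is still continuous and still a lift on $M_0$. Thus $\limsup_t\sup_s\|\omega(h^t_s(a))\|\leq\|\omega(a)\|$ for $a\in L^3$. By compactness, $h\coloneqq h^t$ works for large $t$.

\emph{Step 2.} Let $\fm$ be the directed set of finite sets of relations. We choose maps $h^m$ by recursion on $|m|$. Apply Step 1 to the expressions occurring in $m$, to $\varepsilon=2^{-|m|}$, and to the compact set of all
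\[h^{m_j}_{s_j}\circ\dots\circ h^{m_1}_{s_1}(b)\,,\qquad j\geq0,\quad m_1\subsetneq\dots\subsetneq m_j\subsetneq m,\quad s_i\in[0,1]\,,\]
where $b$ is an entry of a relation in $m$. For $(\omega,a)\in m$ and any chain $m\subset m_1\subsetneq\dots\subsetneq m_j$, the errors add up to
\begin{equation}\label{eq:error}
\|\omega(h^{m_j}_{s_j}\circ\dots\circ h^{m_1}_{s_1}(a))\|\leq\textstyle\sum_i2^{-|m_i|}\leq2^{1-|m|}\,.
\end{equation}

\emph{Step 3.} For $x=\sum\lambda_m[m]\in X$, consider the function $\sum\lambda_m1_m$ on the set of relations. Its superlevel sets express it uniquely as a convex combination $\sum\mu_m(x)1_m$ supported on a chain $m_1\subsetneq\dots\subsetneq m_j$. On each simplex the $\mu_m$ are continuous and almost all zero. If $x\in X_m$, then $m\subset m_1$. Define
\[\Psi(b)(x)(s)\coloneqq h^{m_j}_{s_j}\circ\dots\circ h^{m_1}_{s_1}(b)\,,\qquad s_i\coloneqq s\,\mu_{m_i}(x)/\max_m\mu_m(x)\,.\]
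This is bounded by $\|b\|$, and it is continuous in $(x,s)$ because $h^m_0=\id$. It equals $b$ for $s=0$. It vanishes for $s=1$, since then some $s_i$ equals $1$. By \eqref{eq:error}, $\Psi$ respects all relations modulo $I^\fm\Ct([0,1];M)$, so it is the desired homotopy.
\end{proof}

The last theorem is a statement about Wulff's category. It is the only place where we use his results.

\begin{thm}
The maps $R$ and the isomorphisms \eqref{eq:stable} induce an isomorphism of additive categories $\EE^\Simpl_G\cong\EE_G$. It respects tensor products, restriction, descent and the boundary classes.
\end{thm}
\begin{proof}
By \eqref{eq:roof} we have $R(\psi\circ\varphi)\circ p=R(\psi\circ f)=R(\psi)\circ R(\varphi)\circ p$, so $R$ respects composition. Applying a standard functor $\Phi$ to \eqref{eq:roof} gives $R(\Phi\varphi)=\Phi(R\varphi)$. As for \eqref{eq:compare}, we obtain an additive functor which respects the three operations. The boundary classes were matched in the example above.

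The functor $\EE_G^\Simpl(A,-)$ is stable and periodic and has six-term exact sequences \cite[Section 8.3]{Wul22}. By Lemma \ref{lem:contract} it therefore vanishes on acyclic algebras and inverts weak equivalences. Let $K\coloneqq\Kom(\cH\gt\ell^2G)$, where $\cH$ has trivial action and its even and odd parts have the same infinite dimension, at least $|A|+|G|$. By \cite[Lemmas 8.6 and 8.9]{Wul22} we have $\EE_G^\Simpl(A,-)=\Mor{\grS\gt A\gt K}{-\gt K}$, and the same holds for $A\gt K$ in place of $A$. With this $K$, the proof of Theorem \ref{thm:compare} applies unchanged, using \eqref{eq:roof} instead of Lemma \ref{lem:R} and the stability of $\EE_G^\Simpl$ in the last step.
\end{proof}

\end{document}
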